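\documentclass[a4paper,10pt,oneside]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Xs}{\mathcal X^{\mathrm s}}
\newcommand{\Xm}{\mathcal X^{\mathrm m}}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathbf m}

\begin{document}
\title{A short proof of metastability for the degenerate Potts model\\ with positive external magnetic field}
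\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the low-temperature Glauber dynamics of the ferromagnetic $q$-state Potts model on a finite two-dimensional torus, with a field that favors one spin value. Bet, Gallo and Nardi identified the $q-1$ metastable states of this model and computed their energy barrier. We give a short, self-contained proof of their theorem which needs no description of the local minima. Copying a row of least energy over the other rows, and then a column of least energy over the other columns, takes any configuration to a monochromatic one, and with the right order of updates the energy never exceeds its initial value by more than $2$. The barrier and the minimal gates come from a single count of rows and columns. The asymptotics of the transition time, the mixing time and the spectral gap then follow from the general theory.
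\end{abstract}

\tableofcontents

\section{Introduction}
Near a first order phase transition, a system can remain for a very long time in a phase that is not its equilibrium, and then leave it abruptly. The first phase is called \textit{metastable} and the equilibrium is called \textit{stable}. For a stochastic model of this behavior one usually asks how long the transition takes, which \textit{critical configurations} it must cross, and which trajectories are typical.

In this paper the model is the $q$-state Potts model on a finite torus, with an external field $h>0$ acting on the spin value $1$. It evolves by single-spin Metropolis updates, and the inverse temperature $\beta$ tends to infinity. The stable state has all spins equal to $1$. The main theorem of Bet, Gallo and Nardi \cite[Theorem 4.1]{BGN} says that the metastable states are exactly the other $q-1$ monochromatic configurations, and that their energy barrier is
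\[
\Gamma=4\ell-h(\ell(\ell-1)+1),\qquad \ell=\lceil 2/h\rceil .
\]
The hard part is to exclude other deep wells. With three or more spin values, clusters of different spins meet and block each other in many ways. In \cite{BGN} this is handled by listing the stable five-site patterns, assembling them into local minima and plateaux, and building an escape path for each class.

Our goal is a proof that avoids this analysis. We prove the theorem in full, together with the bound $2$ on all the other stability levels, and without using any earlier result. We then recover the theorems of \cite{BGN} on transition times, mixing and minimal gates. The tube of typical trajectories, which is also studied there, is a separate question that we do not treat. Numbered references and comparisons are to the August 2021 version of \cite{BGN}.

The strategy has three steps. The first is the usual growing droplet, which gives the upper bound on the barrier. In the second we count the rows and columns in which a configuration differs from the initial state, and we stop a path when these two numbers first leave a suitable region. This gives the lower bound and the gate at once. The third step replaces the classification of local minima. We regard each row as a one-dimensional configuration and copy a row of least energy onto its neighbor, one site at a time. The vertical edges do not become more expensive, by the triangle inequality. If we start at the right site, the copied segment costs no more than the segment it replaces, apart from one edge at each end. Thus the energy rises by at most $2$, whatever the configuration looks like.

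The Potts model without field has been studied in this regime in \cite{NZ,KS}, and the model with negative field in \cite{BGNneg}. For $q=3$, general couplings are treated in \cite{BGK}, and three distinct fields in \cite{Ahn}. The last two papers compare the model with the Ising model by merging spin values. In \cite{Ahn} the stability levels of the non-monochromatic configurations are still bounded by a case analysis, and the growth of the number of cases is given as the reason for keeping $q=3$. Our third step works for every $q$ and every choice of fields, see Remark \ref{rem:general}.

\paragraph{State of art} We work within the pathwise approach to metastability, which originates in \cite{CGOV} and is presented in \cite{OV}. The results of \cite{MNOS,FMNS,NZB} reduce the probabilistic statements to properties of the energy landscape. The potential-theoretic approach, which also yields prefactors, is described in \cite{BdH}.

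Several of our ingredients are known. The growing droplet, the critical shape and the value of $\Gamma$ come from the Ising model \cite{NS}, where following the rectangle circumscribed to a droplet is a standard way to bound the barrier from below \cite[Chapter 7]{OV}. Counting disagreeing edges line by line is taken from Nardi and Zocca \cite{NZ}, who also use the symmetry between spin values to obtain exponential laws. The closest precedent for our third step is their \textit{expansion algorithm}, which at zero field spreads a monochromatic line over the torus at cost at most $2$. Our observation is that the line need not be monochromatic: it is enough that it has least energy, provided that each copy starts at a suitable site. We choose this site by the classical cycle lemma argument, which goes back to Dvoretzky and Motzkin \cite{DM}. We do not know of an earlier use of this combination.

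\paragraph{Outline} Section \ref{sec:model} describes the model and Section \ref{sec:def} fixes the notation. The results are stated in Section \ref{sec:main}. Subsections \ref{sec:local} and \ref{sec:meta} contain the three steps, and hence all that is needed for the main theorem. The consequences for the dynamics are derived in Subsection \ref{sec:proofs}, and the minimal gates in Section \ref{sec:gates}.

\section{Model description}\label{sec:model}
Let $\Lambda=\mathbb Z_K\times\mathbb Z_L$ be the discrete torus with its nearest-neighbor edges. Its rows are the sets $\{i\}\times\mathbb Z_L$ and its columns are the sets $\mathbb Z_K\times\{j\}$. Let $S=\{1,\dots,q\}$ with $q\ge3$, and let $\X=S^\Lambda$. For $s\in S$, the \textit{monochromatic} configuration with all spins equal to $s$ is denoted by $\mathbf s$. The letters $m$ and $z$ always denote elements of $\{2,\dots,q\}$.

An edge is \textit{disagreeing} if its endpoints carry different spins. Let $D(\sigma)$ be the number of disagreeing edges of $\sigma\in\X$, and let $N_1(\sigma)$ be its number of spins $1$. The energy is
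\begin{align}\label{eq:H}
H(\sigma):=D(\sigma)-hN_1(\sigma).
\end{align}
This is the Hamiltonian of \cite{BGN} plus the constant $2KL$, so that $H(\mm)=0$. The Gibbs measure is $\mu_\beta(\sigma)\propto e^{-\beta H(\sigma)}$.

The dynamics is the Markov chain $(X_t)_{t\in\mathbb N}$ with transition probabilities
\begin{align}
P_\beta(\sigma,\eta):=\frac1{qKL}\,e^{-\beta[H(\eta)-H(\sigma)]^+}
\end{align}
when $\sigma$ and $\eta$ differ at exactly one site. With the remaining probability the chain stays at $\sigma$. It is irreducible and reversible with respect to $\mu_\beta$.

\section{Definitions and notations}\label{sec:def}
\subsection{Model-independent definitions and notations}
\begin{itemize}
\item[-] A \textit{path} is a finite sequence of configurations in which consecutive terms differ in at most one site. Its \textit{height} is the largest energy along it.
\item[-] The \textit{communication height} $\Phi(\sigma,\mathcal A)$ is the least height of a path from $\sigma$ to the set $\mathcal A\subset\X$. The paths that attain it are \textit{optimal}. We omit braces around singletons.
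\item[-] The \textit{stability level} of $\sigma$ is $V_\sigma:=\Phi(\sigma,\{\eta:H(\eta)<H(\sigma)\})-H(\sigma)$, with $V_\sigma:=\infty$ if $\sigma$ minimizes $H$.
\item[-] The set $\Xs$ of \textit{stable states} consists of the minimizers of $H$. The set $\Xm$ of \textit{metastable states} consists of the maximizers of $V_\sigma$ over $\X\setminus\Xs$.
\item[-] A \textit{minimal saddle} for the transition $\sigma\to\mathcal A$ is a configuration of energy $\Phi(\sigma,\mathcal A)$ on an optimal path. A \textit{gate} is a set of minimal saddles that meets every optimal path. It is \textit{minimal} if no proper subset is a gate.
\item[-] For the chain started at $\sigma$, we set $\tau^\sigma_{\mathcal A}:=\inf\{t>0:X_t\in\mathcal A\}$.
\item[-] The \textit{mixing time} is $t^{\mathrm{mix}}_\beta(\epsilon):=\min\{t:\max_\sigma\|P^t_\beta(\sigma,\cdot)-\mu_\beta\|_{\mathrm{TV}}\le\epsilon\}$. The \textit{spectral gap} $\rho_\beta$ is one minus the second largest eigenvalue of $P_\beta$.
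\end{itemize}

\subsection{Model-dependent definitions and notations}
\begin{itemize}
\item[-] The \textit{critical length} is $\ell:=\lceil2/h\rceil$, written $\ell^*$ in \cite{BGN}, and $\Gamma:=4\ell-h(\ell(\ell-1)+1)$.
\item[-] An \textit{arc} is a non-empty connected subset of $\mathbb Z_K$ or $\mathbb Z_L$, possibly the whole cycle. A \textit{rectangle} is a product $I\times J$ of two arcs.
\item[-] A \textit{bar} of $I\times J$ is a set $\{i\}\times J$ with $i\notin I$ adjacent to $I$, or a set $I\times\{j\}$ with $j\notin J$ adjacent to $J$. Its \textit{length} is its cardinality. Adding a bar to a rectangle gives a rectangle.
\item[-] $\W_m$ is the set of \textit{critical droplets} in a sea of spins $m$. These are the configurations equal to $1$ on $Q\cup\{v\}$ and to $m$ elsewhere, where $Q$ is a rectangle with sides $\ell-1$ and $\ell$, in either orientation, and $v$ lies in a bar of $Q$ of length $\ell$.
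\end{itemize}

\section{Main results on the $q$-state Potts model with positive external magnetic field}\label{sec:main}
The following assumption is in force throughout.
\begin{assumption}\label{ass}
We have $0<h<1$, $2/h\notin\mathbb N$ and $K,L\ge2\ell+2$.
\end{assumption}
Since $\ell\ge3$, this includes the tori with $L\ge K\ge3\ell$ considered in \cite{BGN}. It gives
\begin{align}\label{eq:ell}
h(\ell-1)<2<h\ell\qquad\text{and}\qquad\Gamma>2\ell-h>2.
\end{align}

\subsection{Energy landscape}
By \eqref{eq:H}, $H(\sigma)\ge-hKL$ with equality only for $\sigma=\one$. Hence $\Xs=\{\one\}$.

\begin{theorem}[Metastable states]\label{thm:main}
We have $\Xm=\{\mathbf 2,\dots,\mathbf q\}$, and every $\mm\in\Xm$ satisfies
\begin{align}
V_{\mm}=\Phi(\mm,\one)-H(\mm)=\Gamma=4\ell-h(\ell(\ell-1)+1).
\end{align}
\end{theorem}

The next statement contains \cite[Proposition 4.2]{BGN}. It is proved in Subsection \ref{sec:meta}.

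\begin{proposition}[Stability level of the other configurations]\label{prop:two}
If $\sigma$ is not monochromatic, then there is $s\in S$ such that $H(\mathbf s)<H(\sigma)$ and $\Phi(\sigma,\mathbf s)\le H(\sigma)+2$. In particular, $V_\sigma\le2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $H(\one)<H(\mm)=0$, Propositions \ref{prop:lower} and \ref{prop:upper} below give
\[
\Gamma\le V_{\mm}\le\Phi(\mm,\one)\le\Gamma .
\]
By Proposition \ref{prop:two} and \eqref{eq:ell}, every non-monochromatic $\sigma$ has $V_\sigma\le2<\Gamma$.
\end{proof}

\begin{cor}[Maximum depth]\label{cor:depth}
We have $\max_{\sigma\ne\one}\,[\Phi(\sigma,\one)-H(\sigma)]=\Gamma$.
\end{cor}
\begin{proof}
The value $\Gamma$ is attained at each $\mm$. If $\sigma$ is not monochromatic, we pass through the configuration $\mathbf s$ of Proposition \ref{prop:two} and get $\Phi(\sigma,\one)\le\max\{H(\sigma)+2,H(\mathbf s)+\Gamma\}<H(\sigma)+\Gamma$.
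\end{proof}

\begin{theorem}[Recurrence]\label{thm:rec}
For every $\epsilon>0$, all sufficiently large $\beta$ and all $\sigma\in\X$,
\begin{align}\label{eq:rec}
\PP\big(\tau^\sigma_{\{\one,\dots,\mathbf q\}}>e^{\beta(2+\epsilon)}\big)\le\exp\big(-e^{\beta\epsilon/3}\big).
\end{align}
\end{theorem}

\subsection{Asymptotic behavior of the transition time and mixing time}
\begin{theorem}[Transition time, mixing time and spectral gap]\label{thm:time}
Let $\mm\in\Xm$. As $\beta\to\infty$,
\begin{itemize}
\item[\emph{(a)}] $\PP\big(e^{\beta(\Gamma-\epsilon)}<\tau^{\mm}_{\one}<e^{\beta(\Gamma+\epsilon)}\big)\to1$ for every $\epsilon>0$;
\item[\emph{(b)}] $\beta^{-1}\log\EE\tau^{\mm}_{\one}\to\Gamma$;
\item[\emph{(c)}] $\beta^{-1}\log t^{\mathrm{mix}}_\beta(\epsilon)\to\Gamma$ for every $\epsilon\in(0,1)$.
\end{itemize}
Moreover, there are constants $0<c_1\le c_2<\infty$ such that $c_1\le e^{\beta\Gamma}\rho_\beta\le c_2$ for all $\beta>0$.
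\end{theorem}

Let $G_m:=\{\eta\in\X:\Phi(\mm,\eta)\ge\Gamma\}$ be the complement of the initial cycle of $\mm$. The next theorem is \cite[Theorem 4.4]{BGN} when the target is $G_m$. The target $\one$ needs only one more observation.

\begin{theorem}[Exponential law]\label{thm:exp}
Let $\mm\in\Xm$, and let $G=G_m$ or $G=\{\one\}$. As $\beta\to\infty$, the ratio $\tau^{\mm}_G/\EE\tau^{\mm}_G$ converges in distribution to an exponential random variable of mean $1$.
\end{theorem}

\subsection{Minimal gates}
\begin{theorem}[Transition to the stable state]\label{thm:gate}
The set $\W_m$ is the only minimal gate for $\mm\to\one$, and $\PP(\tau^{\mm}_{\W_m}<\tau^{\mm}_{\one})\to1$ as $\beta\to\infty$.
\end{theorem}

\begin{theorem}[Transition to the other metastable states]\label{thm:gate2}
There are exactly two minimal gates for $\mm\to\Xm\setminus\{\mm\}$, namely $\W_m$ and $\mathcal U_m:=\bigcup_{z\ne m}\W_z$. With probability tending to $1$ as $\beta\to\infty$, the chain started at $\mm$ visits both of them before $\Xm\setminus\{\mm\}$.
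\end{theorem}

\section{Energy landscape analysis and asymptotic behavior}
\subsection{Local geometric properties}\label{sec:local}
For spins $s,t$ let $d(s,t):=\mathbbm 1_{\{s\ne t\}}$. We view the content of a row as a cyclic word $a=(a_j)_{j\in\mathbb Z_L}$, and we define its \textit{energy} by
\begin{align}
e(a):=\sum_{j\in\mathbb Z_L}e_j(a),\qquad e_j(a):=d(a_j,a_{j+1})-h\mathbbm 1_{\{a_j=1\}}.
\end{align}
Let $D_{\mathrm v}$ and $D_{\mathrm h}$ count the vertical and the horizontal disagreeing edges. Then
\begin{align}\label{eq:rows}
H(\sigma)=D_{\mathrm v}(\sigma)+\sum_{\text{rows $a$ of $\sigma$}}e(a).
\end{align}
The same holds for columns, with $D_{\mathrm h}$ in place of $D_{\mathrm v}$, and so does the following lemma.

\begin{lemma}[Copying a row]\label{lem:copy}
Let $a$ and $b$ be adjacent rows of $\sigma$ with $e(a)\le e(b)$, and let $\sigma'$ be obtained by overwriting $b$ with $a$. Then $H(\sigma')\le H(\sigma)$ and $\Phi(\sigma,\sigma')\le H(\sigma)+2$.
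\end{lemma}
\begin{proof}
Let $g$ be the other row adjacent to $b$. When $b_j$ is replaced by $a_j$, the cost of the two vertical edges at that site goes from $d(a_j,b_j)+d(b_j,g_j)$ to $d(a_j,g_j)$. So no such replacement increases $D_{\mathrm v}$. By \eqref{eq:rows} we get $H(\sigma')\le H(\sigma)$, and it remains to order the replacements so that the energy of the changing row never exceeds $e(b)+2$.

Put $x_j:=e_j(a)-e_j(b)$, with indices modulo $L$, and $y_k:=x_0+\dots+x_{k-1}$ for $k\ge0$. Since $y_{k+L}-y_k=e(a)-e(b)\le0$, the sequence $(y_k)$ attains its maximum at some index $p$. Therefore
\begin{align}\label{eq:cycle}
x_p+\dots+x_{p+k-1}=y_{p+k}-y_p\le0\qquad\text{for all }k\ge1.
\end{align}
Replace the spins in the order $p,p+1,\dots,p+L-1$. After $k$ steps, with $1\le k<L$, the row is
\[
b'=(\dots,b_{p-1},\,\underbrace{a_p,\dots,a_{p+k-1}}_{\text{copied}},\,b_{p+k},\dots).
\]
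We have $e_j(b')=e_j(a)$ at the copied sites and $e_j(b')=e_j(b)$ at the others, except at $j=p+k-1$ and $j=p-1$. At each of these two indices only the edge term can differ, and by at most $1$. Hence, by \eqref{eq:cycle},
\[
e(b')-e(b)\le x_p+\dots+x_{p+k-1}+2\le2 .\qedhere
\]
\end{proof}

\subsection{Metastable states and their stability level}\label{sec:meta}
\begin{proposition}[Upper bound]\label{prop:upper}
For every $\eta\in\W_m$ there is a path from $\mm$ to $\one$ of height $\Gamma$ on which $\eta$ is the only configuration of energy $\Gamma$.
\end{proposition}
\begin{proof}
We identify a set $R\subseteq\Lambda$ with the configuration equal to $1$ on $R$ and to $m$ elsewhere. Adding a site with $n$ neighbors in $R$ changes the energy by $4-2n-h$. Suppose that $R$ is a rectangle, and fill one of its bars site by site, keeping the filled part connected. The first step changes the energy by at most $2-h$, and each later step by at most $-h$. So the energy stays at most $H(R)+2-h$, and only the first step can reach this value. In total a bar of length $k$ changes the energy by at most $2-hk$, with equality if the new rectangle does not wrap around the torus.

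Write $\eta=Q\cup\{v\}$ as in the definition of $\W_m$. Starting from $\mm$, flip one site of $Q$. Add bars until a square of side $\ell-1$ inside $Q$ is filled, and then one more bar to obtain $Q$. These bars have length at most $\ell-1$, so each of them raises the energy, by \eqref{eq:ell}. Next fill the bar that contains $v$, beginning with $v$, and go on adding bars until $\Lambda$ is filled. These bars have length at least $\ell$, so each of them lowers the energy. Thus $Q$ has strictly larger energy than every other rectangle of the sequence. The energy along the path is therefore largest exactly at $\eta$, where it equals
\[
H(Q)+2-h=2(2\ell-1)-h\ell(\ell-1)+2-h=\Gamma .\qedhere
\]
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Every path from $\mm$ to a different configuration of energy at most $0$ has height at least $\Gamma$. If its height equals $\Gamma$, then it visits $\W_m$.
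\end{proposition}
\begin{proof}
Given a configuration $\sigma$, let $A$ be the set of sites whose spin is not $m$. Let $r$ and $c$ be the numbers of rows and of columns that meet $A$, so that $|A|\le rc$. If $r<K$ and $c<L$, then each of these $r+c$ lines also contains a spin $m$, and hence has at least two disagreeing edges. Since $N_1(\sigma)\le|A|$, in this case
\begin{align}\label{eq:count}
H(\sigma)\ge2(r+c)-h|A| .
\end{align}
Call $\sigma$ \textit{small} if $r+c\le2\ell$ and $\min\{r,c\}\le\ell-1$. A small $\sigma\ne\mm$ has $h\,rc\le2\max\{r,c\}$ by \eqref{eq:ell}, and so $H(\sigma)>0$ by \eqref{eq:count}. Therefore the path starts at a small configuration and ends at one that is not small.

Let $\xi$ be the first configuration on the path that is not small. From now on $A,r,c$ refer to $\xi$, and $A',r',c'$ to its predecessor. Removing a site from $A'$ would preserve smallness, so $A=A'\cup\{v\}$ for some site $v\notin A'$. In particular $|A|\le r'c'+1$ and $r,c\le2\ell+1$, and \eqref{eq:count} applies to $\xi$.

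\textbf{Case 1:} $r+c>2\ell$. As the predecessor is small, $r'c'\le(\ell-1)(\ell+1)$. Hence
\[
H(\xi)\ge4\ell+2-h\ell^2=\Gamma+2-h(\ell-1)>\Gamma .
\]

\textbf{Case 2:} $r+c\le2\ell$. As $\xi$ is not small, $r=c=\ell$. Then $r',c'\le\ell$ and $r'c'\le\ell(\ell-1)$. Hence
\[
H(\xi)\ge4\ell-h(\ell(\ell-1)+1)=\Gamma .
\]

This proves the first claim. If the height is $\Gamma$, then we are in Case 2 and all the bounds used there are equalities. So $\xi$ equals $1$ on $A$, each line that meets $A$ does so in an arc, and $|A'|=r'c'=\ell(\ell-1)$. Up to exchanging rows and columns, $A'=I\times J$ with $|I|=\ell-1$ and $|J|=\ell$. Since $r=c=\ell$, we have $v=(i,j)$ with $i\notin I$ and $j\in J$. The sets $J$, $I$ and $I\cup\{i\}$ are all traces of $A$ on lines, so they are arcs. This means that $\xi\in\W_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $a$ be a row of $\sigma$ of least energy. Copy it onto the next row, then from that row onto the following one, and so on around the torus. Lemma \ref{lem:copy} applies at each stage, and no completed copy raises the energy. Along a path of height at most $H(\sigma)+2$ we thus reach the configuration $\sigma'$ whose rows all equal $a$. By \eqref{eq:rows},
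\[
H(\sigma')=Ke(a)\le H(\sigma)-D_{\mathrm v}(\sigma).
\]
Every column of $\sigma'$ is constant. So the same procedure, applied to the columns of $\sigma'$, ends at a monochromatic configuration $\mathbf s$. This second path has height at most $H(\sigma')+2\le H(\sigma)+2$, and
\[
H(\mathbf s)\le H(\sigma')-D_{\mathrm h}(\sigma')\le H(\sigma)-D_{\mathrm v}(\sigma)-D_{\mathrm h}(\sigma').
\]
If $D_{\mathrm v}(\sigma)=0$, then $\sigma'=\sigma$, and $D_{\mathrm h}(\sigma')>0$ because $\sigma$ is not monochromatic. In either case $H(\mathbf s)<H(\sigma)$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{remark}\label{rem:general}
The proofs of Lemma \ref{lem:copy} and Proposition \ref{prop:two} do not use the form of the field. They hold unchanged, for all $q\ge2$ and $K,L\ge3$, if $h\mathbbm 1_{\{s=1\}}$ is replaced by an arbitrary real function of the spin $s$. The bound $V_\sigma\le2$ therefore also holds in the models of \cite{NZ,BGNneg,Ahn}. In our model it is optimal: if $\sigma$ consists of a strip of spins $2$ and a strip of spins $3$, both of width at least two, then every spin flip costs at least $2$.
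\end{remark}

\subsection{Asymptotic behavior: proof of the main results}\label{sec:proofs}
We use the following model-independent results. The first four hold for every irreducible Metropolis chain on a finite state space with symmetric proposal probabilities. Limits are taken as $\beta\to\infty$.
\begin{itemize}
\item[(R1)] \cite[Theorem 3.1]{MNOS}. Let $u,\epsilon>0$ and $\X_u:=\{\eta:V_\eta>u\}$. Then $\max_\sigma\PP(\tau^\sigma_{\X_u}>e^{\beta(u+\epsilon)})\to0$.
\item[(R2)] \cite[Theorems 4.1 and 4.9]{MNOS}. If $\sigma\in\Xm$, then $\beta^{-1}\log\tau^\sigma_{\Xs}\to V_\sigma$ in probability, and $\beta^{-1}\log\EE\tau^\sigma_{\Xs}\to V_\sigma$.
\item[(R3)] \cite[Lemma 3.6 and Proposition 3.24]{NZB}. Let $\eta\in\Xs$ and $\widetilde\Gamma:=\max_{\sigma\ne\eta}[\Phi(\sigma,\eta)-H(\sigma)]$. Then $\beta^{-1}\log t^{\mathrm{mix}}_\beta(\epsilon)\to\widetilde\Gamma$ for every $\epsilon\in(0,1)$, and $e^{\beta\widetilde\Gamma}\rho_\beta$ lies between two positive constants for all $\beta>0$.
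\item[(R4)] \cite[Theorem 5.4]{MNOS}. If $\W$ is a gate for $\sigma\to\eta$, then $\PP(\tau^\sigma_{\W}>\tau^\sigma_\eta)\to0$.
\item[(R5)] \cite[Theorem 2.3]{FMNS}. Consider a family of irreducible finite Markov chains indexed by $\beta$, with a non-empty target $G$ and a state $x_0\notin G$. Suppose that there are times $T_\beta$ with $T_\beta/\EE\tau^{x_0}_G\to0$ and $\max_x\PP(\tau^x_{G\cup\{x_0\}}>T_\beta)\to0$. Then $\tau^{x_0}_G/\EE\tau^{x_0}_G$ converges in distribution to an exponential random variable of mean $1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
By Theorem \ref{thm:main} and Proposition \ref{prop:two}, $\X_2=\{\one,\dots,\mathbf q\}$. By (R1), for large $\beta$ the chain misses this set for $\lfloor e^{\beta(2+\epsilon/2)}\rfloor$ steps with probability at most $1/e$, wherever it starts. Applying the Markov property to $\lfloor e^{\beta\epsilon/2}\rfloor$ consecutive blocks of this length gives \eqref{eq:rec}.
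\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Items (a) and (b) follow from (R2) and Theorem \ref{thm:main}. The other claims follow from (R3) and Corollary \ref{cor:depth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By Proposition \ref{prop:lower}, $G_m$ contains all monochromatic configurations except $\mm$. The chain enters $G_m$ at a configuration of energy at least $\Gamma$, and stationarity gives $P^t_\beta(\mm,\xi)\le\mu_\beta(\xi)/\mu_\beta(\mm)=e^{-\beta H(\xi)}$ for all $t$ and $\xi$. Hence $\PP(\tau^{\mm}_{G_m}\le t)\le t|\X|e^{-\beta\Gamma}$, and for some constant $C>0$
\[
\EE\tau^{\mm}_{\one}\ge\EE\tau^{\mm}_{G_m}\ge Ce^{\beta\Gamma}.
\]
Fix $0<\epsilon<\Gamma-2$ and put $T_\beta:=e^{\beta(2+\epsilon)}$. For $G=G_m$, the hypotheses of (R5) hold with $x_0=\mm$, by \eqref{eq:rec}.

For $G=\{\one\}$, note that $P_\beta$ is invariant under the permutations of the spin values $2,\dots,q$. So the orbit of $X_t$ under these permutations is itself an irreducible Markov chain. Two of its states are $\{\one\}$ and $x_0:=\{\mathbf 2,\dots,\mathbf q\}$, and its hitting time of $\{\one\}$ from $x_0$ has the law of $\tau^{\mm}_{\one}$. By \eqref{eq:rec} again, (R5) applies to this chain.
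\end{proof}

\section{Minimal gates}\label{sec:gates}
\begin{proof}[Proof of Theorem \ref{thm:gate}]
By Proposition \ref{prop:upper}, each $\eta\in\W_m$ is the only minimal saddle on some optimal path from $\mm$ to $\one$, so it belongs to every gate. By Proposition \ref{prop:lower}, $\W_m$ is a gate. It is therefore the only minimal one. The limit follows from (R4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gate2}]
Let $z\ne m$, $\eta\in\W_m$ and $\zeta\in\W_z$. Follow the path of Proposition \ref{prop:upper} from $\mm$ to $\one$ through $\eta$, and then the reverse of the path from $\mathbf z$ to $\one$ through $\zeta$. The resulting path from $\mm$ to $\mathbf z$ has height $\Gamma$, attained only at $\eta$ and $\zeta$. By Proposition \ref{prop:lower}, applied in both directions, $\Phi(\mm,\mathbf z)=\Gamma$ and every optimal path from $\mm$ to $\mathbf z$ visits both $\W_m$ and $\W_z$.

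Thus $\W_m$ and $\mathcal U_m$ are disjoint gates for $\mm\to\Xm\setminus\{\mm\}$. Every gate contains one of them, because a set of minimal saddles that omits some $\eta\in\W_m$ and some $\zeta\in\mathcal U_m$ misses the path just constructed. So these two are exactly the minimal gates. The last claim follows by applying (R4) to the gates $\W_m$ and $\W_z$ of each transition $\mm\to\mathbf z$.
\end{proof}

\end{document}
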